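\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{hyp}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}

\title{Minimax prediction for linear combinations of translated features at any separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
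A linear combination of $s$ translates of a known profile $h$ is observed in Gaussian noise. The coefficients are real and unbounded, and the locations are unknown. Existing off-the-grid prediction bounds in this model require the locations to be separated by a multiple of the feature width. For profiles whose Fourier transform decays regularly, we find the minimax prediction rate at every smaller separation, zero included. It is an explicit function of the ratios $\|h^{(m)}\|/\|h^{(m-1)}\|$, and penalized least squares attains it without knowing $s$. On an interval of $L$ feature widths, the rate without separation is $s\log(e+L/s)$ if and only if $\log\|h^{(m)}\|=O(m^2)$. This covers Gaussian, Cauchy and Shannon features.

For an arbitrary profile, we show that the risk without separation is finite for all $s$ if and only if every derivative of $h$ is square integrable, and we bound it. An example shows that this bound is sharp and that the regular decay cannot be omitted from the first result.
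\end{abstract}

\noindent\textbf{MSC2020:} 62G05, 62G08, 62C20.\\
\textbf{Keywords:} Doubling dimension, minimax risk, model selection, off-the-grid methods, spikes deconvolution.

\section{Introduction}

A spectrum or a seismic trace is often modelled by a few copies of one known shape, with unknown positions and amplitudes. Nothing in such experiments keeps two copies from overlapping. When they do, the positions and amplitudes become hard to recover, but their sum may still be easy to predict. We ask for which shapes this is so, and what the overlap costs for the others.

\subsection{Model}

We work in the model of Butucea, Delmas, Dutfoy and Hardy \cite{BDDH}. The profile $h$ is a real function on $\R$ with $\|h\|=1$, where $\|\cdot\|$ is the norm of $L^2(\Leb)$. For a scale $\sigma_T>0$ and a compact interval $\Theta_T$, put
\[
\varphi_T(\theta)=\sigma_T^{-1/2}\,h\big((\theta-\cdot)/\sigma_T\big),\qquad L=|\Theta_T|/\sigma_T,
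\]
and assume $L\ge1$. For $s\ge1$ and $\delta\in[0,1]$, let $\cF_s(\delta)$ be the set of sums of at most $s$ terms
\[
f=\sum_k\beta_k\varphi_T(\theta_k),\qquad \beta_k\in\R,\quad \theta_k\in\Theta_T,\quad |\theta_k-\theta_l|\ge\delta\sigma_T\ \ (k\ne l).
\]
Thus $\delta=0$ means that no separation is imposed. The coefficients are free, so the normalization of the features plays no role. The observation is
\[
y=f^\star+w_T,\qquad f^\star\in\cF_s(\delta),
\]
on the support of a measure $\lambda_T$. We write $\|\cdot\|_T$ and $\langle\cdot,\cdot\rangle_T$ for the norm and scalar product of $L^2(\lambda_T)$.

\begin{hyp}[Noise]\label{h:noise}
The map $f\mapsto\langle f,w_T\rangle_T$ is a linear centered Gaussian process on $L^2(\lambda_T)$, and $\operatorname{Var}\langle f,w_T\rangle_T\le v^2\|f\|_T^2$.
\end{hyp}

In the notation of \cite{BDDH}, $v^2=\overline\sigma^2\Delta_T$. Only scalar products with $w_T$ are used, so $w_T$ need not belong to $L^2(\lambda_T)$. The noise is \emph{white} if equality holds for all $f$. In that case we define the normalized minimax risk
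\[
\cR(s,\delta)=v^{-2}\inf_{\tilde f}\ \sup_{f^\star\in\cF_s(\delta)}\mathbb E\|\tilde f-f^\star\|_T^2 .
\]

\subsection{Previous work}

The usual estimator in this model is the BLasso \cite{dCG}, which penalizes the $\ell_1$-norm of the coefficients. Its analysis rests on dual certificates \cite{CFG,PKP,dCGJ}. Prediction bounds were proved for Fourier features in \cite{TBR,BdCS}, and for general dictionaries in \cite{BDDH0}. Our starting point is \cite[Theorem 3.5]{BDDH}. It assumes that the locations are $\sigma_T\Sigma$ apart, where $\Sigma$ is bounded below and may grow with $s$. It then gives, after a change of the parameter $\tau$,
\begin{equation}\label{eq:old}
\|\hat f-f^\star\|_T^2\le Cv^2\,s\,\big(\log(eL)+\log\tau\big)\quad\text{with probability at least }1-C/\tau .
\end{equation}
The separation also restricts $s$ to be $O(L)$.

Bounds without separation are known for sums of $s$ exponentials sampled at $n$ consecutive integers, which corresponds to the low-pass filter. Improving on \cite{HJNO}, Ostrovskii \cite{Ost} gave a tractable estimator with error of order $(s\log(en)+\log\tau)\log^2(es)\log(en/s)$. In that problem the spectrum of the feature is flat and bounded, so the resolution is fixed in advance. For a general profile, colliding features can produce shapes much narrower than $\sigma_T$.

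For positive mixtures in Hellinger distance, Gassiat and van Handel \cite{GvH} bounded the local entropy linearly in the number of components, with constants depending on the true density. For Gaussian mixtures, see \cite{DWYZ} and \cite{HM}. Shen, Han and Han \cite{SHH} found a phase transition for free-knot splines, caused by the localized bumps that a few close knots can form. Our lower bound uses the same mechanism.

\subsection{Description of the results}

Let $H^m$ be the Sobolev space of order $m$. Define
\[
\Omega_m=\frac{\|h^{(m)}\|}{\|h^{(m-1)}\|}\quad\text{if }h\in H^m,\qquad \Omega_m=+\infty\quad\text{otherwise}.
\]
This sequence is non-decreasing by the Cauchy--Schwarz inequality. Our rate is
\begin{equation}\label{eq:rho}
\rho(s,\delta)=\max_{1\le m\le s}\ \frac sm\,\log\Big(e+\frac Ls\,\big(\Omega_m\wedge\delta^{-1}\big)\Big).
\end{equation}
To read it, note that $m$ colliding features imitate $h^{(m-1)}$, whose bandwidth is $\Omega_m$. One can form $s/m$ such clusters and place them among $L(\Omega_m\wedge\delta^{-1})$ resolution cells.

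Theorem \ref{th:main} shows that, when $|\hat h|$ decays regularly, the minimax risk lies between constant multiples of $\rho(\lceil s/4\rceil,\delta)$ and $\rho(Cs,\delta)$. For the Gaussian, Cauchy and Shannon features, it replaces \eqref{eq:old} by the optimal bound
\[
\|\hat f-f^\star\|_T^2\le Cv^2\big(s\log(e+L/s)+\log\tau\big),
\]
with no separation at all. Corollary \ref{cor} identifies the profiles for which separation is free in this sense. The threshold is the decay $|\hat h(\omega)|\approx\exp(-\log^2|\omega|)$, far slower than that of an analytic or Gevrey profile.

One would like \eqref{eq:rho} to be the rate for every profile. This is false (Proposition \ref{p:plateau}). What holds for every profile is Theorem \ref{th:univ}, whose bound is essentially \eqref{eq:rho} without the division by $m$. One would also like to keep the $\ell_1$ penalty. This is impossible already for two features (Proposition \ref{p:l1}), so we penalize the number of features instead.

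The reduction of the risk to a metric dimension is classical \cite{Birge,Massart}. Our contribution is the computation of that dimension. We round the locations with a small \emph{relative} error on the signal, however large its coefficients are. For a flat spectrum, perturbations of this kind appear in \cite{CKPS}. Here the rounding is done by a rational multiplier, at a precision that adapts to the local number of features. The Blaschke products and dyadic boxes that we use are standard tools of Hardy space theory \cite{Garnett}.

\subsection{Roadmap of the paper}

Section \ref{s:main} contains the assumptions and the general results. Sections \ref{s:gauss} and \ref{s:lp} treat the two examples worked out in \cite{BDDH}: Gaussian spikes sampled on a grid, and the low-pass filter on the torus. All proofs are in Section \ref{s:proofs}.

\section{Assumptions and prediction bounds}\label{s:main}

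\subsection{Regularity of the features}

We write $\hat h(\omega)=\int h(t)e^{-i\omega t}dt$.

\begin{hyp}[Regular decay]\label{h:reg}
We have $h\in H^3$. There are $A\ge1$ and $Q:[0,\infty)\to[0,\infty]$ with $Q(0)=0$ such that
\begin{equation}\label{eq:Q}
A^{-1}e^{-Q(|\omega|)}\le|\hat h(\omega)|\le Ae^{-Q(|\omega|)}\quad\text{a.e.},
\end{equation}
and one of the following holds.
\begin{itemize}
\item[(E)] Exponential or faster decay: $Q(\omega)-a_0\omega$ is non-decreasing for some $a_0\in(0,1]$.
\item[(S)] Subexponential decay: $Q$ is $C^1$, $Q'$ decreases strictly to $0$, and $\omega Q'(\omega)$ is non-decreasing.
\end{itemize}
\end{hyp}

A bounded change of $Q$ only affects $A$. Hence (E) holds whenever $|\hat h|$ is log-concave, in particular for the Gaussian, Cauchy, Voigt and Shannon profiles. Examples of (S) are
\[
Q=(1+\omega)^a-1\ \ (0<a<1),\quad Q=\log^b(e+\omega)-1\ \ (1<b\le2),\quad Q=r\log(1+\omega)\ \ (r>7/2).
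\]

Let $K\in\{1,2,\dots,\infty\}$ be an upper bound on $s$. The next assumption takes the place of the proximity condition on kernels in \cite{BDDH}. It is trivial, with $K=\infty$, when $\lambda_T=\Leb$.

\begin{hyp}[Sampling]\label{h:samp}
For all $f\in\cF_K(\delta)-\cF_K(\delta)$, we have $\frac12\|f\|\le\|f\|_T\le2\|f\|$.
\end{hyp}

\subsection{Prediction error bound}

Given weights $D_k\ge k$ and a constant $C_0$, let $(\hat k,\hat f)$ minimize, up to an additive error $v^2$,
\begin{equation}\label{eq:est}
\|f\|_T^2-2\langle f,y\rangle_T+C_0v^2D_k\qquad\text{over } k\le K,\ f\in\cF_k(\delta).
\end{equation}
Indices with $D_k=\infty$ are discarded. To ensure measurability, each $\cF_k(\delta)$ is replaced in \eqref{eq:est} by a countable dense subset.

\begin{theorem}\label{th:main}
Suppose that Assumptions \ref{h:noise}, \ref{h:reg} and \ref{h:samp} hold. There are positive constants $c,C,C_0$ and an integer $C_1$, depending only on $h$, with the following properties.
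\begin{itemize}
\item[(i)] Take $D_k=\rho(C_1k,\delta)$. For all $f^\star\in L^2(\lambda_T)$, $s\le K$ and $\tau>1$, with probability at least $1-1/\tau$,
\begin{equation}\label{eq:oracle}
\|\hat f-f^\star\|_T^2\le C\Big(\inf_{f\in\cF_s(\delta)}\|f-f^\star\|_T^2+v^2\big(D_s+\log\tau\big)\Big).
\end{equation}
\item[(ii)] If the noise is white, $s\le K$ and $s\delta\le L$, then
\[
c\,\rho(\lceil s/4\rceil,\delta)\le\cR(s,\delta)\le C\rho(C_1s,\delta).
\]
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
Let $h$ satisfy Assumption \ref{h:reg}, and let $\lambda_T=\Leb$. The following estimates hold with constants depending only on $h$.
\begin{itemize}
\item[(i)] We have $\cR(s,0)\asymp s\log(e+L/s)$ for all $s\geq1$ and $L\ge1$ if and only if $\|h^{(m)}\|\le e^{O(m^2)}$. This is the case under (E), and when $|\hat h|\asymp e^{-|\omega|^a}$ for any $a>0$.
\item[(ii)] If $|\hat h|\asymp\exp(-\log^b(e+|\omega|))$ with $1<b\le2$, then $\cR(s,0)\asymp s\log(e+L/s)+s^{1/(b-1)}$.
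\item[(iii)] If $|\hat h|\asymp(1+|\omega|)^{-r}$, $s\ge4\lceil r\rceil$ and $s\delta\le L$, then $\cR(s,\delta)\asymp s\log\big(e+L/(s\delta)\big)$.
\end{itemize}
\end{cor}

By (iii), the $C^3$ smoothness assumed in \cite{BDDH} is not enough to remove the separation. For these profiles, however, a small separation costs only a logarithm.

\subsection{Arbitrary profiles}

We now drop Assumption \ref{h:reg}. The function $\hat h$ may vanish or oscillate, as it does for compactly supported profiles.

\begin{theorem}\label{th:univ}
Let $\delta=0$.
\begin{itemize}
\item[(i)] Suppose that $h\in H^m$ for all $m$, and that Assumptions \ref{h:noise} and \ref{h:samp} hold. Then Theorem \ref{th:main}(i) holds with the weights
\[
D_k=k\log(e+L/k)+k\log(e+\Omega_{4k}).
\]
\item[(ii)] If $h\notin H^m$ and $\lambda_T=\Leb$, then $\cR(m+1,0)=\infty$.
\end{itemize}
\end{theorem}

The monotonicity of $(\Omega_m)$ gives
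\begin{equation}\label{eq:Om}
\|h^{(m)}\|\le\Omega_m^m\le\Omega_1^{-m}\|h^{(2m)}\|.
\end{equation}
So for a Gevrey profile, that is, when $\|h^{(m)}\|\le(Cm)^{\alpha m}$ for some $\alpha$, the sequence $\Omega_m$ grows at most polynomially. Then $D_s\le Cs\log(eL)$ for $s\le L$. Thus \emph{the bound \eqref{eq:old} is attainable without separation for every Gevrey profile}. The next result shows that it cannot be improved in this generality when $s$ is of order $L$.

\begin{prop}\label{p:plateau}
There is a Gevrey profile, with $|\hat h|$ non-increasing on $[0,\infty)$, such that for $\lambda_T=\Leb$, all $L\ge1$ and infinitely many $s$, we have $\cR(s,0)\ge cs\log s$. For this profile, $\rho(s,0)\le Cs\log(e+L/s)$.
\end{prop}

\subsection{The $\ell_1$ penalty}

The estimator of \cite{BDDH} minimizes $\frac12\|y-\sum_{k\le K}\beta_k\varphi_T(\theta_k)\|^2+\kappa\|\beta\|_{\ell_1}$ when $\lambda_T=\Leb$.

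\begin{prop}\label{p:l1}
Let $h\in H^1$, $\lambda_T=\Leb$ and $\kappa>0$. There is a sequence of signals in $\cF_2(0)$ along which the prediction error of this estimator tends to infinity, for every $K$ and every value $w_T\in L^2(\Leb)$ of the noise.
\end{prop}

\begin{rem}[On what is not proved]
We do not claim that \eqref{eq:est} can be solved in polynomial time. The two bounds in Theorem \ref{th:main}(ii) differ by a constant factor in the argument $s$, which matters if $\log\Omega_m$ grows faster than every power of $m$. Profiles of finite smoothness that violate Assumption \ref{h:reg} are not covered by our upper bounds. Finally, \cite[Theorem 3.5]{BDDH} also estimates $\|\beta^\star\|_{\ell_1}$. This has no counterpart at $\delta=0$, because $M(\varphi_T(\theta+M^{-2})-\varphi_T(\theta))\to0$ as $M\to\infty$.
\end{rem}

\section{Gaussian scaled-spikes deconvolution}\label{s:gauss}

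Let $h(t)=\pi^{-1/4}e^{-t^2/2}$. We observe $f^\star(t_j)$ with independent $\mathcal N(0,\overline\sigma^2)$ errors at the points $t_j=-a_T+j\Delta_T$, $1\le j\le T$, where $\Delta_T=2a_T/T$. With $\lambda_T=\Delta_T\sum_j\delta_{t_j}$, the noise is white and $v^2=\overline\sigma^2\Delta_T$. As in \cite{BDDH}, take $\Theta_T=[-(1-\xi)a_T,(1-\xi)a_T]$ with $\xi\in(0,1)$.

\begin{prop}\label{p:gauss}
There is a universal constant $C$ such that Assumption \ref{h:samp} holds with $\delta=0$ whenever $C\sqrt K\,\Delta_T\le\sigma_T$ and $C\sqrt K\,\sigma_T\le\xi a_T$.
\end{prop}

Under these conditions, Theorem \ref{th:main} gives the following for any $s\le K$ spikes, however close. With probability at least $1-1/\tau$,
\[
\frac1T\sum_{j=1}^T\big(\hat f(t_j)-f^\star(t_j)\big)^2\le C\,\frac{\overline\sigma^2}{T}\Big(s\log\Big(e+\frac{|\Theta_T|}{s\sigma_T}\Big)+\log\tau\Big),
\]
and the first term is minimax optimal.

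Consider the choice $a_T=\log T$, $\sigma_T=(\xi\log T)^{-1/2}$ and $\tau=T$ of \cite{BDDH}. The bound $s\log(T)/T$ obtained there for $s=O(\log^{3/2}T)$ separated spikes becomes $(s\log\log T+\log T)/T$, for up to $c\log^3T$ arbitrary spikes.

\section{Low-pass filter}\label{s:lp}

Let the features be translates of a real function on the torus $\Theta_T=\R/\Z$, let $\lambda_T=\Leb$, and put $L=1/\sigma_T\ge1$. After rescaling the torus to $\R/L\Z$, the frequencies are $\omega\in(2\pi/L)\Z$.

\begin{prop}\label{p:torus}
Suppose that Assumption \ref{h:noise} holds, and that the Fourier coefficients of the rescaled feature, up to a common factor, satisfy \eqref{eq:Q} and (E). Then \eqref{eq:oracle} holds with $\delta=0$, $K=\infty$ and $D_k=k\log(e+L/k)$. The constants depend only on $A$ and $a_0$.
\end{prop}

For the Dirichlet kernel of cut-off $f_c$, we have $L=T=2f_c+1$. We may take $Q(\omega)=\omega$ on $[0,2\pi f_c/T]$ and $Q=\infty$ beyond. The resulting rate $s\log(e+T/s)$ is optimal for $s\le T$, since the features located at the points $k/T$ are orthonormal.

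\section{Technical proofs}\label{s:proofs}

We rescale so that $\sigma_T=1$ and, unless stated otherwise, $\Theta_T=[0,L]$. The constants $c,C$ depend only on $h$ and may change from line to line. We use freely that $s\mapsto s\log(e+b/s)$ is increasing, and that $\log(e+ab)\le\log(e+a)+\log b$ for $b\ge1$. In particular $\rho(s,\delta)\ge cs\log(e+L/s)$.

\subsection{Doubling dimension and model selection}

For a subset $\cM$ of a Hilbert space, let $\dim\cM$ be the least $D$ such that, for every $r>0$, each subset of $\cM$ of diameter at most $r$ is covered by $e^D$ sets of diameter at most $r/2$. By iterating the covering, we see that passing to a norm that is equivalent on $\cM-\cM$ changes $\dim\cM$ by a bounded factor. By Assumption \ref{h:samp}, we may therefore compute $\dim\cF_k(\delta)$ in any norm equivalent to $\|\cdot\|$.

Suppose that $\cM$ is stable under scalar multiplication. If the unit ball of $\cM-\cM$ is covered by $N$ balls of radius $1/4$, then $\dim\cM\le\log N$. In particular, let $\mathcal U$ be a family of subspaces of real dimension at most $d$, such that each $f\in\cM-\cM$ is within $\|f\|/8$ of some $U\in\mathcal U$. Covering the unit ball of each $U$ by $17^d$ balls of radius $1/8$ gives
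\begin{equation}\label{eq:crit}
\dim\cM\le\log|\mathcal U|+d\log17 .
\end{equation}

The next lemma is a standard model selection bound; compare \cite[Chapter 4]{Massart}.

\begin{lem}\label{l:ms}
If $\dim\cF_k(\delta)\le CD_k$ in $L^2(\lambda_T)$ for all $k\le K$, then \eqref{eq:oracle} holds for $C_0$ large enough.
\end{lem}

\begin{proof}
Put $x=\log\tau$ and $X(f)=\langle f,w_T\rangle_T$. Let $\cM_k$ be the countable dense subset of $\cF_k(\delta)$ used in \eqref{eq:est}. Choose $f_k\in\cM_k$ with $\|f_k-f^\star\|_T^2\le\inf_{\cM_k}\|f-f^\star\|_T^2+v^2$.

A ball of radius $r$ in $\cM_k$ is covered by $\exp(CD_k\log(4/\epsilon))$ balls of radius $\epsilon r$, for $\epsilon\le1$. Dudley's bound and Gaussian concentration show that, outside an event of probability $e^{-x-k-j-2}$,
\[
\sup\{X(f-f_k):f\in\cM_k,\ \|f-f_k\|_T\le r\}\le vr\Big(C\sqrt{D_k}+\sqrt{2(x+k+j+2)}\Big).
\]
Apply this with $r=2^jr_k$, $j\ge0$, where $r_k^2=C'v^2(D_k+x)$ and $C'$ is large. The right side is then at most $r^2/128$. Also bound each Gaussian variable $X(f_k-f_s)$ at level $e^{-x-k-2}$. With probability at least $1-e^{-x}$, we obtain for all $k$ and all $f\in\cM_k$
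\[
X(f-f_s)\le\tfrac1{32}\big(\|f-f_k\|_T^2+\|f_k-f_s\|_T^2\big)+Cv^2(D_k+x).
\]
Since $\|f_k-f^\star\|_T^2\le\|f-f^\star\|_T^2+v^2$, the sum of the two squared norms is at most $6\|f-f^\star\|_T^2+2\|f_s-f^\star\|_T^2+4v^2$. The definition of $\hat f$ gives
\[
\|\hat f-f^\star\|_T^2\le\|f_s-f^\star\|_T^2+2X(\hat f-f_s)+C_0v^2(D_s-D_{\hat k})+v^2 .
\]
Combining these inequalities with $C_0\ge2C$ proves the lemma.
\end{proof}

Theorem \ref{th:main}(i) is thus reduced to the bound
\begin{equation}\label{eq:goal}
\dim\cF_s(\delta)\le C\rho(C_1s,\delta).
\end{equation}
The upper bound in (ii) then follows by integrating over $\tau$.

\subsection{Two preliminary lemmas}

Put $W(\omega)=e^{-2Q(|\omega|)}$. By \eqref{eq:Q}, $\Omega_m^2$ is within a factor $A^4$ of $\int_0^\infty\omega^{2m}W\big/\int_0^\infty\omega^{2m-2}W$.

\begin{lem}\label{l:Om}
Under (E), $\Omega_m\le Cm$. Under (S), for every $t>0$:
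\begin{itemize}
\item[(a)] if $tQ'(t)\le m-1$, then $\Omega_m\ge ct$;
\item[(b)] if $tQ'(t)\ge m+1$, then $\Omega_m\le A^2\sqrt{2m}\,t$.
\end{itemize}
\end{lem}

\begin{proof}
Under (E), the function $We^{2a_0\omega}$ is non-increasing. So on $[0,\infty)$, $W$ is a mixture of the functions $e^{-2a_0\omega}\mathbf 1_{[0,t]}$. For each of them, integration by parts shows that the moment of order $p$ is at most $p/(2a_0)$ times the moment of order $p-1$.

In case (a), $\omega^{2m-2}W$ is non-decreasing on $[0,t]$. Hence $\int_0^t\omega^{2m}W\ge\frac{t^2}3\int_0^t\omega^{2m-2}W$, and the same inequality is obvious on $[t,\infty)$.

In case (b), $W(\omega)\le W(t)(t/\omega)^{2m+2}$ for $\omega\ge t$. Hence
\[
\int_t^\infty\omega^{2m}W\le t^{2m+1}W(t)\le(2m-1)t^2\int_0^t\omega^{2m-2}W .
\]
It remains to add $\int_0^t\omega^{2m}W\le t^2\int_0^t\omega^{2m-2}W$.
\end{proof}

Let $n=2s$. An element of $\cF_s(\delta)-\cF_s(\delta)$ has the form $f=\sum\beta_k\varphi_T(\theta_k)$. Its set of locations $Z$ has at most $n$ points and is a union of two $\delta$-separated sets. Put
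\[
P(\omega)=\sum_k\beta_ke^{-i\theta_k\omega},\qquad\Psi(z)=\sum_k\frac{\beta_k}{z-\theta_k}.
\]
Since the $\beta_k$ are real, $|P|$ is even. We have
\begin{equation}\label{eq:P}
\|f\|^2\asymp\|P\|_W^2:=\int_0^\infty|P|^2W,\qquad\int_0^\infty P(\omega)e^{iz\omega}d\omega=i\Psi(z)\quad(\operatorname{Im}z>0).
\end{equation}

We now describe the rounding. Let $\Gamma\ge3$ be an integer, to be chosen large. Take a partition of $\R$ into half-open intervals, called cells, of which $M$ meet $[0,L]$. Cut each cell $E$ containing $n_E\ge1$ points of $Z$ into $\Gamma n_E$ equal parts. Let $\theta_k'$ be the left end of the part containing $\theta_k$, and let $Z'$ be the multiset of the $\theta_k'$. Define
\[
e_k(z)=\frac{(\theta_k-\theta_k')^2}{(z-\theta_k')^2},\qquad R=\prod_k(1-e_k),\qquad V(Z')=\Big\{\frac{p(z)}{\prod_k(z-\theta_k')^2}:\deg p<2|Z'|\Big\}.
\]

\begin{lem}[Rounding]\label{l:round}
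The multiset $Z'$ takes at most $\binom{M+n}n(e(\Gamma+1))^n$ values, and $\Psi R\in V(Z')$. Let $z=x+iu$, $u>0$, satisfy $\dist(z,E)\ge|E|/2$ for all cells $E$. Then $G=\sum_k\log(1-e_k)$ is holomorphic near $z$, and
\[
|G'(z)|\le C\Gamma^{-2}u^{-1}.
\]
If moreover $|E|\le u$ for all cells, then $|G(z)|\le C\Gamma^{-2}$. The constant $C$ is universal.
\end{lem}

\begin{proof}
There are $\binom{M+n}n$ vectors $(n_E)$, and at most $\binom{(\Gamma+1)n_E}{n_E}\le(e(\Gamma+1))^{n_E}$ multisets in each cell. The numerator of $1-e_k$ has degree two and contains the factor $z-\theta_k$, so $\Psi R\in V(Z')$.

Put $d_E=\dist(z,E)$. Then
\[
\sum_{\theta_k\in E}|e_k(z)|\le\frac{|E|^2}{\Gamma^2d_E^2}\le\frac49,\qquad|e_k'(z)|\le\frac{4|e_k(z)|}{|E|}\quad(\theta_k\in E).
\]
Since $|z-t|\le3d_E$ for $t\in E$, we have $\sum_E|E|d_E^{-2}\le9\int|z-t|^{-2}dt=9\pi/u$. Both estimates follow.
\end{proof}

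\subsection{Proof of the upper bound under (E)}\label{s:E}

Use cells of a common length in $[a_0/2,a_0]$, so that $M\le CL$. For $\Gamma$ large, Lemma \ref{l:round} gives $|R-1|\le1/8$ on $\{\operatorname{Im}z\ge a_0\}$.

The rational function $R-1$ has real poles and vanishes at infinity. Hence $R(z)-1=\int_0^\infty\psi(\omega)e^{iz\omega}d\omega$ for an exponential polynomial $\psi$ of polynomial growth. For $\omega\ge0$, put
\[
\tilde P(\omega)=P(\omega)+\int_0^\omega\psi(\omega-\omega')P(\omega')\,d\omega'.
\]
The transform of $\tilde P$, in the sense of \eqref{eq:P}, is $i\Psi R\in V(Z')$. So $\tilde P$ lies in a space of real dimension at most $4n$ that depends only on $Z'$.

On $[0,t]$, the function $\tilde P-P$ depends only on $P\mathbf 1_{[0,t]}$. Apply Plancherel's formula on the line $\operatorname{Im}z=a_0$ to this truncation. It gives
\[
\int_0^t|\tilde P-P|^2e^{-2a_0\omega}d\omega\le\frac1{64}\int_0^t|P|^2e^{-2a_0\omega}d\omega\qquad\text{for all }t\in(0,\infty].
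\]
Since $W$ is a mixture of the functions $e^{-2a_0\omega}\mathbf 1_{[0,t]}$, we get $\|\tilde P-P\|_W\le\|P\|_W/8$. By \eqref{eq:crit} and the count in Lemma \ref{l:round}, $\dim\cF_s(0)\le Cs\log(e+L/s)$. This proves \eqref{eq:goal}.

\subsection{Proof of the upper bound under (S)}

Here no fixed precision is enough. We write the norm as an integral of $|\Psi|^2$ over the upper half-plane, and we show that it is carried by dyadic boxes that see many locations. In Steps 1 to 3, the constants $C$ do not depend on $\Gamma$.

\medskip\noindent\textbf{Step 1: an equivalent norm.} We construct a finite measure $\mu$ on $(0,Q'(0)]$ such that
\begin{equation}\label{eq:mu}
e^{-2}W(\omega)\le\int e^{-2u\omega}\mu(du)\le3W(\omega)\qquad(\omega\ge0).
\end{equation}
The construction is the classical one for log-convex weights \cite{EK,AD}. Let $\ell_t\ge Q$ be the tangent to the concave function $Q$ at $t$. Start from $t_0=b_0=0$. Given $t_i$, choose $b_{i+1}>t_i$ and then $t_{i+1}>b_{i+1}$ so that
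\[
(\ell_{t_i}-Q)(b_{i+1})=1=(\ell_{t_{i+1}}-Q)(b_{i+1}).
\]
This is possible because $Q'\to0$ and $Q\to\infty$. Moreover $t_{i+1}-t_i\ge1/Q'(0)$, so $t_i\to\infty$.

On $[b_i,b_{i+1}]$ we have $\ell_{t_i}\le Q+1$. We also have $\ell_{t_i}\ge\ell_{t_{i+1}}+1$ on $[t_{i+1},\infty)$, and $\ell_{t_{i+1}}\ge\ell_{t_i}+1$ on $[0,t_i]$. Hence $\sum_ie^{-2\ell_{t_i}}$ lies between $e^{-2}W$ and $2W/(1-e^{-2})$. This is \eqref{eq:mu} with $\mu=\sum_ie^{-2\ell_{t_i}(0)}\delta_{Q'(t_i)}$.

By Plancherel's formula,
\[
J(u):=\int_\R|\Psi(x+iu)|^2dx=2\pi\int_0^\infty|P|^2e^{-2u\omega}d\omega .
\]
So $\|f\|$ is equivalent to the norm $\|\Psi\|_\mu$ of $\Psi$ in $L^2(dx\,\mu(du))$. We apply \eqref{eq:crit} in this space.

\medskip\noindent\textbf{Step 2: the Legendre transform.} For $0<u\le Q'(0)$, let $t(u)$ solve $Q'(t)=u$, and put
\[
Q^*(u)=\max_{\omega\ge0}\big(Q(\omega)-u\omega\big),\qquad\nu(u)=u\,t(u)=t(u)\,Q'(t(u)).
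\]
Then $\nu$ is non-increasing and $u\,(Q^*)'(u)=-\nu(u)$. Since $h\in H^3$, we have $\lim_{\omega\to\infty}\omega Q'(\omega)>3$. So there is $u_*\le1\wedge Q'(0)$ with $\nu\ge3$ on $(0,u_*]$. Taking $\omega=t(u)$ in \eqref{eq:mu} gives
\begin{equation}\label{eq:mass}
\mu((0,u])\le3e^{-2Q^*(u)}.
\end{equation}
We claim that for every geometric sequence $(a_j)$ of ratio $1/2$ in $(0,u_*]$,
\begin{equation}\label{eq:sum}
\sum_je^{-2Q^*(a_j)}J(a_j)\le C\|\Psi\|_\mu^2 .
\end{equation}
It suffices to show that $\sum_je^{-2\Lambda(a_j)}\le C$ for each $\omega>0$, where $\Lambda(a)=Q^*(a)+a\omega-Q(\omega)\ge0$. We have $a\Lambda'(a)=a\omega-\nu(a)$ and $\nu(Q'(\omega))=\omega Q'(\omega)$. For $a\le u_*$, the monotonicity of $\nu$ gives
\[
a\Lambda'(a)\le-\nu(a)/2\le-3/2\quad\text{if }a\le Q'(\omega)/2,\qquad a\Lambda'(a)\ge\nu(a)\ge3\quad\text{if }a\ge2Q'(\omega).
\]
Apart from at most three terms, the sum is therefore dominated by two geometric series. This proves \eqref{eq:sum}.

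\medskip\noindent\textbf{Step 3: most boxes are negligible.} For $a>0$, let
\[
B_a(z)=\prod_k\tanh\frac{\pi(z-\theta_k)}{4a}.
\]
The function $\Psi B_a$ is holomorphic on the strip $|\operatorname{Im}z|\le a$ and is $O(1/|z|)$ there. On the boundary $|B_a|=1$, and $|\Psi(\bar z)|=|\Psi(z)|$. The $L^2$ three-lines theorem gives
\begin{equation}\label{eq:3l}
\int_\R|\Psi B_a|^2(x+iu)\,dx\le J(a)\qquad(0<u\le a).
\end{equation}
From $|\tanh(\alpha+i\beta)|^2=(\cosh2\alpha-\cos2\beta)/(\cosh2\alpha+\cos2\beta)$ we get, for $0<u\le a/2$,
\begin{equation}\label{eq:tanh}
-\log\Big|\tanh\frac{\pi(x+iu)}{4a}\Big|\le
\begin{cases}\log(2a/u)&\text{for all }x,\\ Ce^{-|x|/a}&\text{if }|x|\ge a/2.\end{cases}
\end{equation}

Put $u_j=2^{-j}$. Let $j_0$ be the least integer with $u_{j_0}\le(u_*/\Gamma)\wedge(L/n)$. For $j>j_0$, put $a_j=\Gamma u_j$ and $\nu_j=\nu(a_j)\ge3$. A dyadic interval $I$ of length $u_j$ is said to be of generation $j$. Its box is $\square_I=I\times(u_j/2,u_j]$, and we set
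\[
N(I)=\sum_k\exp\Big(-\frac{\dist(\theta_k,I)}{\Gamma|I|}\Big).
\]
By \eqref{eq:tanh}, there is $\kappa_\Gamma$, depending only on $\Gamma$, such that $-\log|B_{a_j}|\le\kappa_\Gamma N(I)$ on $\square_I$. Call $I$ \emph{heavy} if $\kappa_\Gamma N(I)>\nu_j$, and \emph{light} otherwise.

We have $Q^*(u_j)-Q^*(a_j)\ge\nu_j\log\Gamma$. So by \eqref{eq:mass} and \eqref{eq:3l}, the light boxes of generation $j$ contribute to $\|\Psi\|_\mu^2$ at most
\[
3e^{-2Q^*(u_j)}e^{2\nu_j}J(a_j)\le3(e/\Gamma)^{6}\,e^{-2Q^*(a_j)}J(a_j).
\]
By \eqref{eq:sum}, all light boxes together contribute at most $C\Gamma^{-6}\|\Psi\|_\mu^2$.

If $\delta>0$, we also discard the boxes that are very low. Put $a=\delta\wedge u_*$. An open interval of length $a$ contains at most two points of $Z$. By \eqref{eq:tanh}, $|B_a(x+iu)|\ge c(u/a)^2$ for $u\le a/2$, and hence $J(u)\le C(a/u)^4J(a)$. Moreover $Q^*(u_j)-Q^*(a)\ge3\log(a/u_j)$ for $u_j\le a$. So the generations with $u_j\le a/\Gamma$ contribute at most
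\[
C\sum_{u_j\le a/\Gamma}(a/u_j)^4(u_j/a)^6\,e^{-2Q^*(a)}J(a)\le C\Gamma^{-2}\|\Psi\|_\mu^2 .
\]

Let $\cT$ be the family of heavy intervals of generation $j>j_0$ with $u_j>(\delta\wedge u_*)/\Gamma$. When we pass to the parent, $N$ increases and $\nu_j$ decreases. So $\cT$ is a forest whose roots have generation $j_0+1$. Put
\[
\cH=\{u>u_{j_0+1}\}\cup\bigcup_{I\in\cT}\square_I .
\]
We have proved that
\begin{equation}\label{eq:light}
\|\Psi\mathbf 1_{\cH^c}\|_\mu\le C\Gamma^{-1}\|\Psi\|_\mu .
\end{equation}

\medskip\noindent\textbf{Step 4: the size of the forest.} In this step, constants may depend on $\Gamma$. Let $I\in\cT$ have generation $j$, and put $m=\lceil\nu_j\rceil+1$. Since $\nu_j<\kappa_\Gamma n$, we have $m\le C_1s$ for a suitable integer $C_1\ge2$. Write $\bar\rho=\rho(C_1s,\delta)$, which we may assume finite.

By Lemma \ref{l:Om}(a), $\Omega_m\ge ct(a_j)=c\nu_j/a_j\ge c2^j$. Also $2^j\le C/\delta$ and $2^{-j_0}\le L/n$. Hence
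\[
j-j_0\le C\log\Big(e+\frac Ln(\Omega_m\wedge\delta^{-1})\Big)\le\frac{Cm\bar\rho}{n}.
\]
Since $m\le2\nu_j$ and $I$ is heavy, we obtain
\begin{equation}\label{eq:heavy}
N(I)\ge\gamma(j-j_0),\qquad\text{where }\gamma=cn/\bar\rho .
\end{equation}

For $\gamma'>0$, consider the dyadic intervals of generations $j>j_0$ that contain at least $\gamma'(j-j_0)$ points of $Z$. There are at most $n/\gamma'$ of them. Indeed, their minimal elements are disjoint, and a minimal element of generation $j$ is contained in $j-j_0$ of them.

Now $N(I)\le\sum_{d\in\Z}e^{-(|d|-1)/\Gamma}\,\#\big(Z\cap(I+d|I|)\big)$. So \eqref{eq:heavy} implies that, for some $d$, the interval $I+d|I|$ contains at least $ce^{|d|/(2\Gamma)}\gamma(j-j_0)$ points. Summing the previous count over $d$ gives
\begin{equation}\label{eq:size}
|\cT|\le Cn/\gamma\le C\bar\rho .
\end{equation}

A root satisfies $N(I)>3/\kappa_\Gamma$, and the sum of $N(I)$ over one generation is at most $Cn$. So there are at most $Cn$ roots. They lie within distance $Cu_{j_0}\log(en)$ of $[0,L]$, hence among $C(L+n)$ fixed intervals. Given the roots, $\cT$ is described by two bits per node. As $Z$ varies, $\cT$ therefore takes at most $\exp(Cn\log(e+L/n)+C\bar\rho)\le e^{C\bar\rho}$ values.

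\medskip\noindent\textbf{Step 5: the approximating subspace.} As cells, take the maximal dyadic intervals of generation $>j_0$ that are neither in $\cT$ nor adjacent to an interval of $\cT$ of their own generation. They partition $\R$, and $M\le C(L+n)+6|\cT|$. Given $\cT$, Lemma \ref{l:round} and \eqref{eq:size} show that $Z'$ takes at most $e^{C\bar\rho}$ values.

Let $E$ be a cell and $z=x+iu\in\cH$. If $u\le|E|/2$, then $x$ lies in an interval of $\cT$ of the same generation as $E$, so $\dist(z,E)\ge|E|$. In all cases $\dist(z,E)\ge|E|/2$, and Lemma \ref{l:round} applies on the closure of $\cH$. It shows that $|G|\le C\Gamma^{-2}$ on $\{u\ge u_{j_0+1}\}$. It also shows that, for $I\in\cT$, the oscillation of $G$ on the union of $\square_I$ and its parent box is at most $C\Gamma^{-2}$. These two constants are universal.

The small variations of $G$ may add up along a long branch of $\cT$, so we record them. Let $g=0$ on $\{u>u_{j_0+1}\}$. On $\square_I$, let $g$ be a point of $\Gamma^{-2}(\Z+i\Z)$ nearest to the value of $G$ at the center of $\square_I$. Then $|G-g|\le C\Gamma^{-2}$ on $\cH$. Given its value on the parent box, $g$ has a bounded number of possible values on $\square_I$. So, given $\cT$, there are at most $C^{|\cT|}$ functions $g$.

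Consider the subspace
\[
U=\{\mathbf 1_\cH\,e^{-g}F:F\in V(Z')\}\subset L^2(dx\,\mu(du)).
\]
Its real dimension is at most $4n$. It is determined by $(\cT,Z',g)$, which takes at most $e^{C\bar\rho}$ values. It contains $\mathbf 1_\cH e^{-g}R\Psi=\mathbf 1_\cH e^{G-g}\Psi$. By \eqref{eq:light}, this function is within $C\Gamma^{-1}\|\Psi\|_\mu$ of $\Psi$, with $C$ independent of $\Gamma$. Fix $\Gamma$ so that $C/\Gamma\le1/8$. Then \eqref{eq:crit} gives \eqref{eq:goal}. \qed

\subsection{Proof of the lower bound and of Corollary \ref{cor}}

We use two standard facts.

\emph{Fano's bound} \cite[Chapter 2]{Tsy}, after a rescaling of the amplitudes, gives the following. If $\cF_s(\delta)$ contains $N\ge2$ points with mutual distances in $[r,Br]$, then $\cR(s,\delta)\ge c_B\log N$.

\emph{The Varshamov--Gilbert bound} \cite[Lemma 4.10]{Massart} states that for $N\ge4k$ there are at least $\exp(ck\log(N/k))$ vectors in $\{0,1\}^N$ with $k$ ones and mutual Hamming distances at least $k/2$.

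Since $s\delta\le L$ and distinct translates of $h$ are linearly independent, $\cF_s(\delta)$ contains a subspace of dimension $s$. Hence
\begin{equation}\label{eq:lin}
\cR(s,\delta)\ge cs .
\end{equation}

Let $0\le q<s$ and $\epsilon>0$ with $\epsilon\ge\delta$. Put
\[
g=\sum_{l=0}^q(-1)^l\binom ql\varphi_T(l\epsilon),\qquad S(\omega)=W(\omega)\sin^{2q}(\epsilon\omega/2),
\]
so that $|\hat g|^2$ is within a factor $A^2$ of $4^qS$. Let $\TV$ denote total variation, and let
\begin{equation}\label{eq:d}
d\ge(q+1)\epsilon,\qquad d\ge4\pi\TV(S)\Big/\int S .
\end{equation}
Every Riemann sum of $S$ with step $2\pi/d$ then lies between $\frac12\int S$ and $\frac32\int S$. By periodization,
\[
\Big\|\sum_jb_j\,g(\cdot-jd)\Big\|^2\asymp\|g\|^2\sum_jb_j^2,
\]
with constants depending only on $A$. A sum of $k=\lfloor s/(q+1)\rfloor$ of the translates with $0\le j<\lfloor L/d\rfloor$ belongs to $\cF_s(\delta)$. If $L/d\ge4k$, we apply the two facts above and Assumption \ref{h:samp}. Otherwise we use \eqref{eq:lin}. In both cases,
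\begin{equation}\label{eq:low}
\cR(s,\delta)\ge c\,\frac s{q+1}\log\Big(e+\frac L{sd}\Big).
\end{equation}

Take first $q=0$ and $\epsilon=1$. Then $\TV(S)=2$, so $d=C$ is admissible and
\begin{equation}\label{eq:low0}
\cR(s,\delta)\ge cs\log(e+L/s).
\end{equation}
This proves the lower bound when $s\le4$. It also proves it under (E), because $\Omega_m\le Cm$ gives $\rho(s,\delta)\le Cs\log(e+L/s)$.

Assume now (S), $s\ge5$ and $m\le\lceil s/4\rceil$. Take $q=m+2<s$ and $\epsilon=1/t$, where
\[
t=\frac{\Omega_m}{2A^2\sqrt m}\wedge\frac1\delta .
\]
If this value is infinite, take $t$ arbitrarily large. By Lemma \ref{l:Om}(b), $\omega Q'(\omega)\le m+1$ on $[0,t]$. Since $W$ is decreasing on $[0,\infty)$, an integration by parts gives
\[
\TV(S)\le4q\epsilon\int_0^\infty W\,|\sin(\epsilon\omega/2)|^{2q-1}d\omega .
\]
On $[0,t]$, the integrand is at most $W(t)(t/\omega)^{2m+2}(\omega/t)^{2q-1}\le W(t)$. So the integral is at most $Ct\sum_{l\ge0}W(t+2\pi lt)$. On $[t/2+2\pi lt,\,t+2\pi lt]$ we have $|\sin(\epsilon\omega/2)|\ge1/5$, and therefore
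\[
\int S\ge25^{-q}\,t\sum_{l\ge0}W(t+2\pi lt).
\]
Thus $d=C^m/t$ satisfies \eqref{eq:d}. Now \eqref{eq:low} yields
\[
\cR(s,\delta)\ge c\,\frac sm\log\Big(e+\frac Ls(\Omega_m\wedge\delta^{-1})\Big)-Cs .
\]
By \eqref{eq:lin}, the last term can be removed at the cost of a smaller $c$. Maximizing over $m$ completes the proof of Theorem \ref{th:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:Om}, the condition in (i) is equivalent to $\log(e+\Omega_m)=O(m)$. If it holds, then $\rho(s,0)\le Cs\log(e+L/s)$, and \eqref{eq:low0} gives the matching lower bound. Conversely, taking $L=s$ in Theorem \ref{th:main}(ii) gives $\log(e+\Omega_{\lceil s/4\rceil})\le C\cR(s,0)\le Cs$. In the two listed cases, $\Omega_m$ grows polynomially by Lemma \ref{l:Om}.

In (ii), Lemma \ref{l:Om} gives $\log(e+\Omega_m)\asymp m^{1/(b-1)}$. Then $\rho(s,0)$ has the stated order, which is reached by the terms $m=1$ and $m=s$.

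In (iii), $\Omega_m=\infty$ for $m=\lceil r\rceil$, while $\rho(s,\delta)\le s\log(e+L/(s\delta))$ always holds.
\end{proof}

\subsection{Proof of Theorem \ref{th:univ}}

We use three published results.
\begin{itemize}
\item \emph{The Tur\'an--Nazarov inequality} \cite{Naz}. If $P$ is a sum of $n$ exponentials with real frequencies, and $E$ is a subset of positive measure of an interval $I$, then $\sup_I|P|\le(C|I|/|E|)^{n-1}\sup_E|P|$.
\item \emph{Secant varieties} \cite[Section 4]{Eis}. For $N\ge2n$, the vectors $(\sum_{k\le n}\beta_k\theta_k^l)_{0\le l\le N}$ lie in an irreducible algebraic cone $X\subset\C^{N+1}$ of complex dimension $2n$ and degree $\binom{N-n+1}n$.
\item \emph{Volumes of complex varieties} \cite{Chirka}. Fix a Hermitian norm on $\C^{N+1}$, and let $\mathsf v$ be the volume of the unit ball of $\C^{2n}$. The $4n$-dimensional volume of $X\cap B(0,r)$ equals $\deg(X)\,\mathsf v\,r^{4n}$. For $x\in X$, that of $X\cap B(x,r)$ is at least $\mathsf v\,r^{4n}$ (Lelong's inequality).
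\end{itemize}
Covering a variety by means of its degree is a known technique; see \cite{ZK} for the real case.

\medskip\noindent(i) Take $\Theta_T=[-L/2,L/2]$, $n=2s$, and $f\in\cF_n(0)$ with $\|f\|\le1$. We identify $f$ isometrically with $P|\hat h|\in L^2(d\omega/2\pi)$.

There is a bounded set of positive measure on which $|\hat h|\ge c$. By Markov's inequality, $|P|\le C$ on half of this set. Hence $|P(\omega)|\le(C(1+|\omega|))^n$ on $\R$. The Phragm\'en--Lindel\"of principle, applied to $P(z)e^{\pm iLz/2}(z\pm i)^{-n}$ in the two half-planes, gives
\[
|P(z)|\le(C(1+|z|))^ne^{L|z|/2}\qquad(z\in\C).
\]
Let $\Omega=C'(1+\Omega_{2n})^2$ with $C'$ large. By \eqref{eq:Om},
\[
\frac1{2\pi}\int_{|\omega|>\Omega}|P\hat h|^2\le(C/\Omega)^{2n}\|h^{(2n)}\|^2\le(C\Omega_{2n}^2/\Omega)^{2n}\le16^{-2}.
\]
Let $P_N$ be the Taylor polynomial of $P$ of degree $N=\lceil C''(L+n)\Omega\rceil$, with $C''$ large. Cauchy's estimates on $|z|=2\Omega$ give
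\[
|P-P_N|\le2^{-N}(C\Omega)^ne^{L\Omega}\le1/16\qquad\text{on }[-\Omega,\Omega].
\]
So $f$ is within $1/8$ of $P_N|\hat h|\mathbf 1_{[-\Omega,\Omega]}$. This function is the image of the moment vector $(\sum_k\beta_k\theta_k^l)_{l\le N}\in X$ under a fixed injective linear map. Pull the norm back to $\C^{N+1}$ by this map. The moment vector then lies in $X\cap B(0,2)$.

By comparing volumes, a $1/8$-separated subset of $X\cap B(0,2)$ has at most $\deg(X)\,48^{4n}$ points. Hence the unit ball of $\cF_n(0)$ is covered by that many balls of radius $1/4$, and
\[
\dim\cF_s(0)\le n\log(eN/n)+Cn\le Cs\log(e+L/s)+Cs\log(e+\Omega_{4s}).
\]
Lemma \ref{l:ms} concludes the proof.

\medskip\noindent(ii) Let $g_\epsilon=\sum_{l=0}^m(-1)^l\binom ml\varphi_T(l\epsilon)\in\cF_{m+1}(0)$. By Fatou's lemma, $\epsilon^{-m}\|g_\epsilon\|\to\infty$ as $\epsilon\to0$. On the other hand $\epsilon^{-m}|\hat g_\epsilon|\le|\omega|^m|\hat h|$. So $g_\epsilon/\|g_\epsilon\|$ tends weakly to $0$. We can extract infinitely many unit vectors with mutual distances in $[1,2]$, and Fano's bound gives $\cR(m+1,0)=\infty$. \qed

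\subsection{Proofs of Propositions \ref{p:plateau} and \ref{p:l1}}

\begin{proof}[Proof of Proposition \ref{p:plateau}]
Let $k_1=2$ and $k_{i+1}=k_i^4$. Define $\hat h\ge0$ by
\[
\hat h^2=c_0\sum_{i\ge1}e^{-k_i}k_i^{-4}\,\mathbf 1_{[-k_i^4,\,k_i^4]},
\]
where $c_0$ normalizes $h$. Then $\|h^{(m)}\|^2\le C\sum_ie^{-k_i}k_i^{8m}\le(Cm)^{8m}$. So $h$ is Gevrey, and the bound on $\rho$ follows from \eqref{eq:Om}.

Fix $i$ large, and put $k=k_i$, $s=k^2$ and $N=\lfloor k^4/\pi\rfloor$. Let $\theta_l=\pi l/k^4\in[0,1]$ for $1\le l\le N$. Take a Varshamov--Gilbert family of $\exp(cs\log s)$ vectors $b\in\{0,1\}^N$ with $s$ ones, and put $P_b=\sum_lb_le^{-i\theta_l\omega}$.

Classify the vectors $b$ by their moments $\sum_lb_l\theta_l^p\in[0,s]$, $0\le p<10k$, rounded to precision $e^{-2k}$. There are at most $(1+se^{2k})^{10k}\le e^{Cs}$ classes. So one class still has $\exp(c's\log s)$ elements. For $b\ne b'$ in this class, Taylor's formula gives
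\[
|P_b-P_{b'}|\le e^{-k}+\frac{2s\,k^{10k}}{(10k)!}\le2e^{-k}\qquad\text{on }[-k,k].
\]
We now split $\int|P_b-P_{b'}|^2\hat h^2$ according to the terms of $\hat h^2$. The terms of index less than $i$ are supported in $[-k,k]$, and contribute $O(e^{-2k})$. Those of index greater than $i$ contribute $O(s^2e^{-k^4})$. The exponentials $e^{-i\theta_l\omega}$ are orthogonal on $[-k^4,k^4]$, so the term of index $i$ contributes $2c_0e^{-k}\|b-b'\|_{\ell_2}^2\asymp se^{-k}$.

All mutual distances in the class are therefore comparable. Fano's bound gives $\cR(s,0)\ge cs\log s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:l1}]
Let $f_M^\star=M^2(\varphi_T(1/M)-\varphi_T(0))$, so that $f_M^\star/M\to\partial_\theta\varphi_T(0)$ in $L^2$. Let $\hat f_M$ be the estimator, with coefficients $\hat\beta$. Suppose that $\|\hat f_M-f_M^\star\|$ stays bounded along a subsequence.

Optimality with respect to the scaling $\hat\beta\mapsto t\hat\beta$ gives $\kappa\|\hat\beta\|_{\ell_1}=\langle y-\hat f_M,\hat f_M\rangle=O(M)$. So the measures $M^{-1}\sum_k\hat\beta_k\delta_{\hat\theta_k}$ have a weak limit point $\mu$ on $\Theta_T$, and $\int\varphi_T(\theta)\mu(d\theta)=\partial_\theta\varphi_T(0)$. Taking Fourier transforms, we get $\hat\mu(\omega)=-i\omega$ on a set of positive measure, and hence everywhere by analyticity. This is impossible, since $\hat\mu$ is bounded.
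\end{proof}

\subsection{Proofs of Propositions \ref{p:gauss} and \ref{p:torus}}

\begin{proof}[Proof of Proposition \ref{p:gauss}]
We use Tur\'an's extrapolation argument. Let $n=2K$, $\eta=n^{-1/2}$, and $F(t)=\sum_{k\le n}b_ke^{\alpha_kt}$ with $\operatorname{Re}\alpha_k\le0$. For $N\ge n$, let $\sum_{j<n}c_jz^j$ interpolate $z^N$ at the points $e^{\alpha_k\eta}$ of the closed unit disc. Then $F(t+N\eta)=\sum_{j<n}c_jF(t+j\eta)$, and Newton's form of the interpolant gives
\[
\sum_{j<n}|c_j|\le\sum_{j<n}2^j\binom Nj\le(2eN/n)^n .
\]
Integrating over $t\in[0,\eta]$, we find
\[
\int_{N\eta}^{(N+1)\eta}|F|^2\le(2eN/n)^{2n}\int_0^{\sqrt n}|F|^2\le(2eN/n)^{2n}e^n\int_0^\infty|F|^2e^{-t^2}dt .
\]
On this interval $e^{-t^2}\le e^{-N^2/n}$. Summing over $N\ge C_2n$, for a large universal integer $C_2$, gives
\begin{equation}\label{eq:turan}
\int_{C_2\sqrt n}^\infty(1+t^2)|F|^2e^{-t^2}dt\le\frac1{16}\int_0^\infty|F|^2e^{-t^2}dt .
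\end{equation}

Let $f\in\cF_n(0)$. Applying \eqref{eq:turan} to $F=P$ gives $\|f'\|\le C\sqrt n\,\|f\|$. With $b=\max\Theta_T$, we have $f(b+t)=e^{-t^2/2}F(t)$, where the exponents are $\theta_k-b\le0$. The same holds at the left end of $\Theta_T$. So \eqref{eq:turan} gives $\int_{|t|>a_T}f^2\le\|f\|^2/16$ as soon as $\xi a_T\ge C_2\sqrt n$. Finally,
\[
\Big|\|f\|_T^2-\int_{-a_T}^{a_T}f^2\Big|\le2\Delta_T\|f\|\,\|f'\|\le\tfrac12\|f\|^2
\]
when $\sqrt n\,\Delta_T$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:torus}]
We repeat Section \ref{s:E} with sums over $\omega\in(2\pi/L)\Z$, $\omega\ge0$, in place of integrals. Choose cells whose common length divides $L$. Let $R$ be the product of the factors $1-e_k$ over all periodic copies of the locations. With $\zeta=e^{2\pi iz/L}$ and $\zeta_k'=e^{2\pi i\theta_k'/L}$, this product is
\[
R=\prod_k\Big(1-\frac{\sin^2(\pi(\theta_k-\theta_k')/L)}{\sin^2(\pi(z-\theta_k')/L)}\Big)=\prod_k\Big(1+\frac{4\zeta\zeta_k'\sin^2(\pi(\theta_k-\theta_k')/L)}{(\zeta-\zeta_k')^2}\Big).
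\]
The estimate of $G$ in Lemma \ref{l:round} does not depend on the number of points, so $|R-1|\le1/8$ on $\{\operatorname{Im}z\ge a_0\}$.

The series $\sum_{\omega\ge0}P(\omega)e^{i\omega z}$ equals $\sum_k\beta_k/(1-\zeta e^{-2\pi i\theta_k/L})$. Its product with $R$ has the form $p(\zeta)/\prod_k(\zeta-\zeta_k')^2$ with $\deg p<2|Z'|$. Let $\tilde P$ be the sequence of Taylor coefficients of this product. Since $R$ is a power series in $\zeta$, the value $\tilde P(\omega)$ depends only on the values $P(\omega')$ with $0\le\omega'\le\omega$. Parseval's formula on $\operatorname{Im}z=a_0$, applied to the truncations of $P$, gives $\|\tilde P-P\|_W\le\|P\|_W/8$ as before. We conclude by \eqref{eq:crit} and Lemma \ref{l:ms}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AD} E. Abakumov and E. Doubtsov. Moduli of holomorphic functions and logarithmically convex radial weights. \emph{Bull. Lond. Math. Soc.} 47, 2015.

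\bibitem{Birge} L. Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 1983.

\bibitem{BdCS} C. Boyer, Y. De Castro and J. Salmon. Adapting to unknown noise level in sparse deconvolution. \emph{Inf. Inference} 6, 2017.

\bibitem{BDDH0} C. Butucea, J.-F. Delmas, A. Dutfoy and C. Hardy. Off-the-grid learning of mixtures from a continuous dictionary. arXiv:2207.00171.

\bibitem{BDDH} C. Butucea, J.-F. Delmas, A. Dutfoy and C. Hardy. Off-the-grid prediction and testing for linear combination of translated features. arXiv:2212.01169.

\bibitem{CFG} E. Cand\`es and C. Fernandez-Granda. Towards a mathematical theory of super-resolution. \emph{Comm. Pure Appl. Math.} 67, 2014.

\bibitem{CKPS} X. Chen, D. Kane, E. Price and Z. Song. Fourier-sparse interpolation without a frequency gap. arXiv:1609.01361.

\bibitem{Chirka} E. M. Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.

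\bibitem{dCG} Y. De Castro and F. Gamboa. Exact reconstruction using Beurling minimal extrapolation. \emph{J. Math. Anal. Appl.} 395, 2012.

\bibitem{dCGJ} Y. De Castro, R. Gribonval and N. Jouvin. Effective regions and kernels in continuous sparse regularisation, with application to sketched mixtures. arXiv:2507.08444.

\bibitem{DWYZ} N. Doss, Y. Wu, P. Yang and H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51, 2023.

\bibitem{Eis} D. Eisenbud. Linear sections of determinantal varieties. \emph{Amer. J. Math.} 110, 1988.

\bibitem{EK} P. Erd\H{o}s and T. K\H{o}v\'ari. On the maximum modulus of entire functions. \emph{Acta Math. Acad. Sci. Hungar.} 7, 1956.

\bibitem{Garnett} J. B. Garnett. \emph{Bounded Analytic Functions}. Academic Press, 1981.

\bibitem{GvH} \'E. Gassiat and R. van Handel. The local geometry of finite mixtures. \emph{Trans. Amer. Math. Soc.} 366, 2014.

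\bibitem{HJNO} Z. Harchaoui, A. Juditsky, A. Nemirovski and D. Ostrovskii. Adaptive denoising of signals with local shift-invariant structure. arXiv:1806.04028.

\bibitem{HM} S. Hundrieser and T. Manole. Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

\bibitem{Massart} P. Massart. \emph{Concentration Inequalities and Model Selection}. Springer, 2007.

\bibitem{Naz} F. L. Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \emph{St. Petersburg Math. J.} 5, 1994.

\bibitem{Ost} D. M. Ostrovskii. Near-optimal and tractable estimation under shift-invariance. arXiv:2411.03383.

\bibitem{PKP} C. Poon, N. Keriven and G. Peyr\'e. The geometry of off-the-grid compressed sensing. \emph{Found. Comput. Math.} 23, 2023.

\bibitem{SHH} Y. Shen, Q. Han and F. Han. On a phase transition in general order spline regression. arXiv:2004.10922.

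\bibitem{TBR} G. Tang, B. N. Bhaskar and B. Recht. Near minimax line spectral estimation. \emph{IEEE Trans. Inform. Theory} 61, 2015.

\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{ZK} Y. Zhang and J. Kileel. Covering number of real algebraic varieties and beyond: improved bounds and applications. Preprint, 2023.

\end{thebibliography}

\end{document}
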